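\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\DC}{D\&C}

\title{\bf One Decision Settles the Rest:\\
A Short Proof of the Divide-and-Conquer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Che, Huang, and Lim characterize the pure equilibria of a game in which a
bystander must judge whether an attack on her neighbor puts her in danger.
They construct divide-and-conquer and collective resistance separately. This
note proves their theorem in full by solving the game once. Only one decision
in the game depends on beliefs. Taking it as a parameter determines every
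other move, and a single inequality then gives necessity and sufficiency for
both equilibria.
\end{abstract}

\begin{flushleft}
\textit{It is your own concern when the wall next door is burning.}\\
--- Horace, \textit{Epistles} I.18
\end{flushleft}

\section{Introduction}

Demosthenes complained that the Greek cities watched Philip of Macedon as one
watches a hailstorm, each hoping that it would fall elsewhere
(\textit{Third Philippic}, 33). Such hope need not be foolish. An aggressor
may want only the first target, and in that case a neighbor who intervenes
pays for a war she could have avoided.

\citet{CHL} turn this dilemma into a game between a privately informed
attacker and two victims. Their main result, Theorem~1, identifies two pure
equilibria. In one, the bystander withholds help and the first victim gives
in. In the other, she offers help and the two resist together. Each exists
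exactly when the bystander's posterior falls on the appropriate side of a
threshold.

This note gives a shorter proof. Let $n\in\{1,2\}$ be the number of victims
who would be fighting if the first one resisted. The bystander chooses $n$,
and hers is the only choice for which beliefs about the attacker matter. One
backward pass with $n$ left as a parameter therefore produces both candidate
equilibria and excludes all others. What remains is the test
\[
  (-1)^n(q_n-\kappa)\ge0,
\]
where $q_n$ is the bystander's posterior risk and $\kappa$ is her threshold.

The closest earlier work is the original proof
\citep[Appendix~A]{CHL}, which is the only other proof I know. The model, the
theorem, the payoff comparisons, and the idea of sorting equilibria by the
bystander's action all come from that paper. Its proof is already elementary,
so the gain here is in structure and not in technique. The restriction on
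beliefs goes back to \citet{FT}. Related work studies how challengers select
themselves into disputes \citep{Fearon}, how a transgression can test for
future belligerence \citep{GH}, and the range of divide-and-conquer
mechanisms \citep{PSV}. The proof below invokes no result from any of these
papers.

Section~\ref{sec:model} sets out the game. Section~\ref{sec:baseline} states
the theorem and compares the two arguments, and Section~\ref{sec:conclusion}
closes. Appendix~\ref{app:proof} contains the entire proof.

\section{Model}\label{sec:model}

\subsection{Players, payoffs, and timeline}

An attacker $A$ faces victims $V_1$ and $V_2$. Only $A$ knows her type
$(b_1,b_2)$, where $b_i$ is her gain from conquering $V_i$. The type has
distribution $\mu$ on
\[
  B:=\{(b_1,b_2):0\le b_2\le b_1\le1\},
\]
with a density that is continuous and positive in the interior. She pays a
commonly known cost $c\in(0,1)$ for each victim she engages.

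Conquest costs a victim $\ell>0$, and fighting costs her $d>0$. When $n$
victims fight side by side, $A$ wins with probability $p_n$, where
$0<p_2<p_1<1$. Each of them thus expects to lose $p_n\ell+d$. A victim who
surrenders loses $\ell$, and one who is neither attacked nor fighting loses
nothing.

\begin{assumption}[Only joint resistance pays]\label{ass:victims}
$p_2\ell+d<\ell<p_1\ell+d$.
\end{assumption}

Moves are public and occur in three stages.
\begin{enumerate}[label=\textit{Stage \arabic*.},leftmargin=*,noitemsep]
\item $A$ either attacks $V_1$ or ends the game with payoff zero.
\item $V_1$ surrenders or fights. If she fights, $V_2$ joins or stays out. A
joint fight ends the game.
\item After a surrender or a lone fight, whoever won it, $A$ may attack
$V_2$, who then surrenders or fights alone.
\end{enumerate}
The attacker's payoffs add across engagements. She receives $b_i-c$ when
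$V_i$ surrenders, $p_1b_i-c$ when $V_i$ fights alone, and
$p_2(b_1+b_2)-2c$ from a joint fight.

\subsection{Beliefs and equilibrium}

Equilibrium means regular perfect Bayesian equilibrium (PBE), as in
\citet[Definition~2]{CHL}.

\begin{definition}[Regularity]\label{def:regular}
A PBE is \emph{regular} if one victim's deviation tells the other nothing
about $A$. That is, at an information set reached only through such a
deviation, the other victim applies Bayes' rule to $A$'s strategy and observed
action alone.
\end{definition}

Beliefs following an attack of probability zero are not restricted by Bayes'
rule. The \emph{cutoff types} are those with $b_1=c$, $b_2=c$, or
$p_2(b_1+b_2)=2c$. They form a $\mu$-null set, so their tie-breaking changes
no probability below. For definiteness, an indifferent attacker attacks.

\section{Baseline Analysis}\label{sec:baseline}

\subsection{Characterization of equilibria}

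The types that can profit from a joint fight form the set
\[
  J(c):=\{(b_1,b_2)\in B:p_2(b_1+b_2)\ge2c\}.
\]
The theorem compares two posteriors,
\[
  \phi(c):=\Pr(b_2\ge c\mid b_1\ge c),\qquad
  \psi(c):=\Pr(b_2\ge c\mid J(c)),
\]
with the threshold $\kappa:=(p_2\ell+d)/\ell$, which lies in $(0,1)$ by
Assumption~\ref{ass:victims}. By convention, $\psi(c)=1$ if $\mu(J(c))=0$.
The last part of the theorem also requires the posteriors to be ordered at
the given cost.

\begin{assumption}[Positive selection]\label{ass:selection}
$\psi(c)\ge\phi(c)$.
\end{assumption}

\begin{theorem}[Pure equilibria; \citealp{CHL}]\label{thm:main}
Let Assumption~\ref{ass:victims} hold. Apart from how cutoff types break
ties, a pure equilibrium takes one of two forms.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Divide-and-conquer (\DC).} The types with $b_1\ge c$ attack
$V_1$, who surrenders; had she fought, $V_2$ would have stayed out. The types
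with $b_2\ge c$ go on to attack $V_2$, who also surrenders. Such an
equilibrium exists if and only if $\phi(c)\le\kappa$.
\item \textbf{Collective resistance.} The types in $J(c)$ attack, $V_1$
fights, and $V_2$ joins. In particular, attack is fully deterred when
$\mu(J(c))=0$. Such an equilibrium exists if and only if $\psi(c)\ge\kappa$.
\end{enumerate}
Under Assumption~\ref{ass:selection} as well, the pure equilibria are
\[
\begin{array}{ll}
\text{collective resistance alone} & \text{if }\kappa<\phi(c),\\[2pt]
\text{both forms} & \text{if }\phi(c)\le\kappa\le\psi(c),\\[2pt]
\text{\DC\ alone} & \text{if }\psi(c)<\kappa.
\end{array}
\]
\end{theorem}

Appendix~\ref{app:proof} gives the proof, whose logic is a single loop. The
bystander's plan determines whether the first victim fights. That determines
which types attack, and these types determine the bystander's posterior. An
equilibrium is a plan that is optimal under the posterior it generates.

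\subsection{Interpretation and comparison}

The original proof traverses this loop once for each equilibrium. It supplies
the bystander's belief and checks her incentive in three settings: \DC,
collective resistance with attacks, and collective resistance without
attacks. It then verifies the three regions in turn.

The proof here traverses the loop once. The first victim's problem is the same
comparison of $\ell$ with $p_n\ell+d$ in both equilibria. One belief rule and
one inequality serve all three settings, and full deterrence needs only a
sentence. The regions are read off from two overlapping half-lines. The
attacker's two payoffs must still be computed, since the theorem names both
attack sets. The argument also includes the bystander's Stage~3 incentive,
which the original proof leaves implicit.

\section{Conclusion}\label{sec:conclusion}

Divide-and-conquer and collective resistance are the two values of one
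solution, indexed by the number of victims prepared to fight. Private
information bears on the victims' play only through the bystander's decision
to join. Once the rest of the game is solved around that decision, the
characterization reduces to the sign of one number.

\appendix
\section{Proof for the Baseline Model}\label{app:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $(E_1,q_1):=(\{b_1\ge c\},\phi(c))$ and $(E_2,q_2):=(J(c),\psi(c))$. In
a pure profile, let $n=1$ if $V_2$ would stay out of $V_1$'s fight and $n=2$
if she would join. Given $n$, backward induction and
Assumption~\ref{ass:victims} determine every other move, whatever the
beliefs:
\begin{enumerate}[label=(\alph*),noitemsep]
\item In Stage 3, $V_2$ surrenders because $\ell<p_1\ell+d$. So $A$ attacks
her exactly when $b_2\ge c$.
\item $V_1$ compares $\ell$ with $p_n\ell+d$. So she fights exactly when
$n=2$.
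\item For $n=1$, the first attack pays $b_1-c+\max\{b_2-c,0\}$, which has the
sign of $b_1-c$ because $b_2\le b_1$. For $n=2$, it pays
$p_2(b_1+b_2)-2c$. So $A$ attacks exactly on $E_n$.
\end{enumerate}
These are the profiles in (i) and (ii), and only $V_2$'s choice of $n$ is left
to check. Joining costs her $\kappa\ell$. By (a), staying out costs her
$q\ell$, where $q$ is the probability she assigns to $b_2\ge c$. Her choice is
therefore optimal if and only if $(-1)^n(q-\kappa)\ge0$.

Let the victims always condition $\mu$ on $A$'s observed moves, and believe in
type $(1,1)$ if those moves have probability zero. These beliefs are Bayesian
and regular, and they give $q=q_n$. If $\mu(E_n)>0$, Bayes' rule and
regularity allow no other $q$. If $\mu(E_n)=0$, then $n=2$ (as $c<1$), and
$q_2=1>\kappa$ already passes the test. Hence profile $n$ is an equilibrium if
and only if
\[
  (-1)^n(q_n-\kappa)\ge0.
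\]

Thus \DC\ exists for $\kappa\in[\phi(c),\infty)$, and collective resistance
for $\kappa\in(-\infty,\psi(c)]$. Under Assumption~\ref{ass:selection}, these
half-lines cover the line and overlap in $[\phi(c),\psi(c)]$, which is the
stated classification.
\end{proof}

\end{document}
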